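# Origin of the Factorization Law in Early Coarsening of Quenched Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-step cooling experiments on Bose gases find that the change in vortex number caused by the first cooling rate $r_1$ is multiplied by a common factor $f(r_2)\propto r_2^{\beta}$ set by the second rate. We derive this law for a homogeneous three-dimensional gas in the limit of a fast second step, and extend it from linear ramps to general cooling histories. The field left by the first step may be strongly interacting and non-Gaussian. It is remembered through a single number, its atom density $\rho$. For linear amplification at large gain, the vortex density obeys the parameter-free relation $\delta n=-\lambda_T^2\sqrt{n/12}\,\delta\rho$, where $\lambda_T$ is the thermal wavelength. Thus $\beta$ is half the exponent of $n$. The vortex density itself does not factorize.

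---

A system driven through a symmetry-breaking transition in finite time cannot order everywhere in the same way, and the mismatch is left behind as topological defects [1,2]. These defects are counted well after the critical point has been crossed. To interpret the count, one must know which features of the critical state survive the growth of the order parameter.

The Kibble–Zurek (KZ) picture identifies the defect spacing with the correlation length frozen near the critical point. That length keeps growing while the order parameter is still small, a stage known as early coarsening [3–5]. Goo *et al.* [6] probed this stage by cooling a trapped gas first at rate $r_1$ and then at rate $r_2$. With a slow rate $r_m$ as reference, they found that the mean vortex number satisfies

$$\mathcal D\equiv N_v(r_1,r_2)-N_v(r_m,r_2)=f(r_2)\,d(r_1).\tag{1}$$

Here $f\propto r_2^\beta$ with $\beta=1.3(2)$, compared with the exponent $\alpha=2.6(1)$ of a single ramp. They proposed that the vortex number of the central region factorizes in the same way, and asked whether $\alpha-\beta$ is the exponent of KZ seeding. Rabga *et al.* [7] confirmed Eq. (1) in a harmonic trap, with $\beta=1.16(7)$ and $\alpha=1.8(1)$, and left the relation between the exponents open. Two-step ramps have also been applied to homogeneous Bose and Fermi gases [8,9].

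To our knowledge, Eq. (1) has remained empirical. Analytic treatments of early coarsening linearize the dynamics from the start [3,4], which leaves out interactions in the critical region. We borrow instead the idea of the operator product expansion [10], which separates short-distance coefficients from state-dependent averages. It has been used for contact relations, fast quenches and critical dynamics [11–14], although not for vortex counts. Related expansions for the level sets of Gaussian fields appear in Refs. [15,16].

In this paper, we prove Eq. (1) asymptotically for a fast second step and identify both factors. The first step is treated without any expansion in the interaction. We then evaluate $f$ in closed form and determine what $\alpha-\beta$ measures in this regime.

We describe the gas, in a periodic cube of side $L$, by the stochastic Gross–Pitaevskii equation [17],

$$\partial_t\psi=(1+i\kappa)\left[\nabla^2+\mu(t)-g|\psi|^2\right]\psi+\eta .\tag{2}$$

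The complex white noise has $\langle\eta(x,t)\eta^*(x',t')\rangle=2\Theta\,\delta(x-x')\delta(t-t')$, with $\Theta=4\pi/\lambda_T^2$. Time is scaled to have the dimension of length squared, $\kappa$ is the inverse damping constant, and $|\psi|^2$ is the atom density. Cooling is represented by an increase of $\mu$.

The first step ends at $t=0$, and we call the field at that time the *seed*. The second step lasts a time $\tau=\ell^2$ and has $\mu(t)=\mu_m+\ell^{-2}M(t/\tau)$, with a fixed bounded shape $M\ge0$. Its logarithmic gain is $G(t)=\int_0^t\mu\,dt'$. A linear ramp stopped at gain $\Lambda$ has $M(s)=2\Lambda s$ and $\ell=(2\Lambda/r_2)^{1/4}$, so a fast second step means $\ell\to0$. We write $n$ for the mean number of vortex lines per unit area crossing a plane, averaged over the box.

Consider two first-step histories, with seeds $\psi$ and $\psi'$, followed by the same second step. Our result rests on two conditions.

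**(S)** *The seeds are thermal at short distances.* They can be realized on one probability space as

$$\psi=Z+Y+v,\qquad \psi'=Z+Y+v' .\tag{3}$$

Here $Z$ is the circular Gaussian field with spectrum $\Theta/(k^2+k_0^2)$, for some fixed $k_0>0$. The fields $Y,v,v'$ lie in the Hölder space $C^b$, and $v-v'$ lies in the Sobolev space $H^a$, where $0<b<\tfrac12<a<1$. These norms have finite moments of all orders. The fields $Y,v,v'$ need not be small or Gaussian, and may depend on $Z$ in any way.

**(L)** *The second step acts on the scale $\ell$.* Given the seed, the mean vortex density at $x$ is $\ell^{-2}U(X(x))$, where

$$X(x)=\ell^{1/2}\int h(y)\,\psi(x+\ell y)\,d^3y .\tag{4}$$

The kernel $h$ is a Schwartz function with values in a complex Hilbert space, and $\|h(y)\|\lesssim e^{-|y|}$. The function $U$ is invariant under $X\to e^{i\vartheta}X$. It has three continuous derivatives, and they and $U$ are polynomially bounded. All bounds are uniform in $\ell$.

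The Supplemental Material proves (S) for Eq. (2) with the interaction cut off at a fixed momentum, for any $g\ge0$ and any bounded ramp. It proves (L) when the second step amplifies the field linearly, as in the standard description of early coarsening [3,4]. Condition (L) also holds if this amplification is followed by any nonlinear evolution and detection with a bounded, phase-invariant outcome and a range of order $\ell$.

Let $\delta\rho=\rho-\rho'$ be the difference between the mean atom densities of the seeds, which is finite by (S). Then, for every $0<\epsilon<\min(b,a-\tfrac12)$,

$$n-n'=-f\,\delta\rho+O(\ell^{-1+\epsilon}),\qquad f=-\left.\frac{\partial\, n[Z+\phi]}{\partial|\phi|^2}\right|_{\phi=0}.\tag{5}$$

Here $n[Z+\phi]$ is the vortex density grown from $Z$ plus a uniform amplitude $\phi$. The coefficient $f$ is $O(\ell^{-1})$ and does not depend on the first step.

Equation (5) is our main result. It has the form of Eq. (1), with $d(r_1)=L^2[\rho(r_m)-\rho(r_1)]$, but it applies to any pair of histories. Seeds of equal density give the same vortex number to this order, even if their correlation lengths and higher correlations differ.

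The reason is that a region of size $\ell$ contains thermal fluctuations of variance $\sim\Theta/\ell$. Against this background, the history-dependent part of the seed is a weak and nearly uniform field. Phase symmetry then leaves the density as the leading quantity to which the count can respond.

For linear amplification, $f$ can be calculated. We count the zeros of $e^{(\theta-\tau)\nabla^2}\psi(\tau)$, where the fixed ratio $\theta/\tau>1$ sets the imaging resolution. Define

$$I_p=\int_{-\infty}^{\tau}e^{-2G(s)}(\theta-s)^{-p}\,ds ,\tag{6}$$

with $G(s)=0$ for $s<0$. To leading order in $\ell$,

$$n=\frac{I_{5/2}}{8\pi I_{3/2}},\qquad f=c\,\lambda_T^2\sqrt n,\qquad c=\left(\frac{I_{5/2}}{I_{3/2}^{3}}\right)^{1/2}.\tag{7}$$

The number $c$ depends only on $M$ and $\theta/\tau$, and it is never below $1/\sqrt{12}$. A linear ramp has $c=1/\sqrt{12}+O(1/\Lambda)$. Taking $r_2\to\infty$ and then $\Lambda\to\infty$ gives

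$$\sqrt n-\sqrt{n'}\;\longrightarrow\;-\frac{\lambda_T^2\,\delta\rho}{4\sqrt3}.\tag{8}$$

A change of history therefore shifts the inverse vortex spacing by a fixed amount. The coefficient contains neither the interaction strength, the damping, nor the resolution.

Equation (7) also fixes the exponents. At fixed gain, $n\propto r_2^{1/2}$, which is the mean-field KZ exponent $\alpha=1/2$. Since $f\propto\sqrt n$,

$$\beta=\alpha/2=1/4 .\tag{9}$$

The factorization does not extend from $\mathcal D$ to the vortex number itself. A product form for $n$ would make $n/n'$ independent of $r_2$. We find $n/n'\to1$, so it would force $n=n'$, contradicting Eq. (5) whenever $\delta\rho\neq0$. Thus $f$ is a response coefficient, and it cannot be read as a suppression factor for the whole count.

We can now address the meaning of $\alpha-\beta$. If the first step is a Gaussian linear ramp ending at the critical point, then

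$$\mathcal D\propto r_2^{1/4}\left(r_1^{1/4}-r_m^{1/4}\right).\tag{10}$$

In this case $\alpha-\beta$ is the exponent of the inverse KZ length, which is half the exponent of the KZ defect density. In general $\alpha-\beta$ carries no information about seeding. It stays at $1/4$ whatever happens in the first step, while $\delta\rho$ need not be a power of $r_1$ at all. The same Gaussian model at comparable rates and large gain also obeys Eq. (1), but with $\beta=2\alpha$. Hence a single product form cannot hold for all rates.

The scope of these results should be stated. At fixed cutoff, Eqs. (5) and (7) hold for the full nonlinear equation through both steps, but this limit takes $\ell$ below the cutoff length. For contact interactions without a cutoff, published results [18] give the decomposition (3) for stepwise ramps at strong damping. This yields a version of Eq. (5) that holds in probability. For other ramps or damping, and for the moment bounds, (S) remains an assumption in the contact case. We also drop the cubic term during the amplification in that case. Its relative size is of order $g\Theta\ell e^{2\Lambda}$ and vanishes with $\ell$, but this is an estimate and not a proved bound.

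The samples of Refs. [6,7] are trapped and oblate, and were not cooled in the limit considered here. Their ratios $\beta/\alpha\approx0.5$ and $0.64$ therefore do not test Eq. (9). A test requires a weakly interacting gas in a box, cooled slowly and then rapidly, as in the second protocol of Ref. [8]. The difference $\delta\rho$ can be obtained from the momentum distributions at the end of the first step, so Eq. (8) leaves nothing to fit.

In summary, we have derived the factorization observed in two-step quenches as a short-distance law that holds for interacting, non-Gaussian seeds. One factor is the change in seed density, and the other is the response of the vortex count to a uniform field. For a slower second step that probes interacting critical fluctuations, we conjecture that the same structure persists with the scaling dimension of the density changed from $1$ to $3-1/\nu$. With the correlation-length exponent $\nu\approx0.67$, this would give $\beta/\alpha\approx0.24$.

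## Supplemental Material

### Proof of the factorization law

Constants in $\lesssim$ are independent of $\ell$, and $|x|$ is the periodic distance. Derivatives are taken with the Hilbert space regarded as a real space. Let $X_0$ be Eq. (4) evaluated on $Z$.

*Gaussian estimates.* The covariance of $Z$ satisfies $0<C(x)\lesssim1/|x|$. The cross-covariance operator of $X_0(0)$ and $X_0(x)$ therefore has trace norm

$$t(x)\lesssim\ell\iint\|h(y)\|\,\|h(y')\|\,C(x+\ell y-\ell y')\,d^3y\,d^3y'\lesssim\frac{\ell}{\ell+|x|}.\tag{S1}$$

In particular, all moments of $\|X_0\|$ are bounded.

Let $F$ be a vector-valued function with polynomially bounded derivatives and $\langle F(X_0)\rangle=0$. Take a Gaussian pair $(X,X')$ with the marginals of $X_0$ and with $u$ times the above cross-covariance, where $0\le u\le1$. Set $\Phi(u)=\langle F(X)\cdot F(X')\rangle$, so that $\Phi(0)=0$.

Write the cross-covariance as $\sum_it_i\,e_i\otimes e_i'$, with unit vectors and $\sum_it_i=t(x)$. Gaussian integration by parts [19] gives

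$$\Phi'=\sum_it_i\,\langle DF(X)e_i\cdot DF(X')e_i'\rangle ,$$

$$\Phi''=\sum_{i,j}t_it_j\,\langle D^2F(X)(e_i,e_j)\cdot D^2F(X')(e_i',e_j')\rangle .$$

Hence $|\Phi(1)|\lesssim t(x)$. If also $\langle DF(X_0)\rangle=0$, then $\Phi'(0)=0$ and $|\Phi(1)|\lesssim t(x)^2$. Call these cases $j=1$ and $j=2$.

The kernel of $(1-\nabla^2)^{-s}$ is bounded by a multiple of $|x|^{2s-3}$. For $0<2s<j$, it follows that

$$\left\langle\|F(X_0(\cdot))\|_{H^{-s}}^2\right\rangle\lesssim\int|x|^{2s-3}\,t(x)^j\,d^3x\lesssim\ell^{2s}.\tag{S2}$$

*Expansion.* Below, $O(\ell^s)$ denotes a term bounded by $\ell^s$ times two factors. One is a polynomial in the norms of (S). The other is a function of $Z$ whose second moment is bounded uniformly in $\ell$.

Put $w=Y+v$ and $h_0=\int h$. Then $X=X_0+\ell^{1/2}W$, where

$$W(x)=\int h(y)\,w(x+\ell y)\,d^3y=h_0w(x)+O(\ell^b).$$

Define $w'$, $W'$ and $X'$ in the same way from the second seed. Taylor's theorem gives

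$$U(X)-U(X')=\ell^{1/2}DU(X_0)(W-W')+\frac\ell2\left[D^2U(X_0)(W,W)-D^2U(X_0)(W',W')\right]+O(\ell^{3/2}).\tag{S3}$$

The rougher field $Y$ cancels in $W-W'$, so $\|W-W'\|_{H^a}\lesssim\|v-v'\|_{H^a}$.

Let $A=\langle D^2U(X_0)\rangle$. Both $U$ and the law of $X_0$ are phase invariant, so $\langle DU(X_0)\rangle=0$ and $A$ is phase invariant. For complex numbers $z,z'$ and any vector $e$, this implies

$$A(ze,z'e)=\mathrm{Re}(z^*z')\,A(e,e).$$

Define $\hat h(p)=\int h(y)e^{ip\cdot y}d^3y$ and $\mathsf a(p)=A(\hat h(p),\hat h(p))$. Then $|\mathsf a(p)-\mathsf a(0)|\lesssim\min(1,|p|)\le|p|^\epsilon$.

*Linear term.* Write $DU(X_0)=AX_0+R$. The remainder $R$ belongs to case $j=2$. By Eq. (S2) with $s=a$, it contributes $O(\ell^{1/2+a})$ to the box average of Eq. (S3).

In the part containing $A$, phase invariance makes different Fourier modes orthogonal. Its box average is

$$\ell\sum_k\mathsf a(\ell k)\,\mathrm{Re}\left[Z_k^*(v-v')_k\right].$$

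Replacing $\mathsf a(\ell k)$ by $\mathsf a(0)$ changes this by at most a constant times $\ell^{1+\epsilon}\|Z\|_{H^{\epsilon-a}}\|v-v'\|_{H^a}$. The norm of $Z$ has finite moments because $a-\epsilon>\tfrac12$.

*Quadratic term.* Replacing $W$ by $h_0w$ costs $O(\ell^{1+b})$. The restriction of $D^2U(X_0)-A$ to the plane $\mathbb Ch_0$ is a $2\times2$ matrix field belonging to case $j=1$. It is paired with products of the real components of $w$, which lie in $C^b\subset H^\epsilon$. By Eq. (S2) with $s=\epsilon$, it contributes $O(\ell^{1+\epsilon})$. The same holds for $w'$. What remains is $\frac\ell2\mathsf a(0)(|w|^2-|w'|^2)$.

*Conclusion.* Adding the two terms, we obtain

$$\frac1{L^3}\int[U(X)-U(X')]\,d^3x=\frac\ell2\,\mathsf a(0)\,\Delta+O(\ell^{1+\epsilon}),\tag{S4}$$

where

$$\Delta=\frac1{L^3}\int\left[2\,\mathrm{Re}\,Z^*(v-v')+|w|^2-|w'|^2\right]d^3x .$$

The quantity $\Delta$ is the limit of the box average of $|\psi|^2-|\psi'|^2$ as a common momentum cutoff is removed. Thus $\langle\Delta\rangle=\delta\rho$.

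Expanding $n[Z+\phi]=\ell^{-2}\langle U(X_0+\ell^{1/2}\phi h_0)\rangle$ in $\phi$ gives $f=-\mathsf a(0)/2\ell$. Averaging Eq. (S4), with the Cauchy–Schwarz inequality for the error, proves Eq. (5). A first-order expansion similarly gives $n=n[Z]+O(\ell^{-3/2})$.

If the norms in (S) are only known to be finite almost surely, Eq. (S4) still applies. Let $\hat n$ and $\hat n'$ be the vortex densities averaged over the second step at given seeds. Then

$$\ell\,(\hat n-\hat n'+f\Delta)\to0\quad\text{in probability}.\tag{S5}$$

### Locality of the second step

For linear amplification, the imaged field is $e^{(1+i\kappa)G(\tau)}(\Psi+\zeta)$. Here $\Psi=e^{(\theta+i\kappa\tau)\nabla^2}\psi(0)$ is the evolved seed. The field $\zeta$ is circular Gaussian and independent of the seed, with spectrum

$$S_\zeta(k)=2\Theta\int_0^\tau e^{-2G(s)-2k^2(\theta-s)}\,ds .\tag{S6}$$

By cubic symmetry, $\zeta$, $\partial_1\zeta$ and $\partial_2\zeta$ at one point are independent. The Kac–Rice formula [20,21] gives the vortex density for a fixed seed as

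$$\frac{e^{-|\Psi|^2/\sigma_\zeta^2}}{\pi\sigma_\zeta^2}\,\Big\langle\left|\mathrm{Im}\left[\partial_1(\Psi+\zeta)^*\,\partial_2(\Psi+\zeta)\right]\right|\Big\rangle_\zeta ,\tag{S7}$$

where $\sigma_\zeta^2=\langle|\zeta|^2\rangle$.

This equals $\ell^{-2}U(X)$ with $X=\ell^{1/2}(\Psi,\ell\partial_1\Psi,\ell\partial_2\Psi)$. The kernel $h$ consists of a complex Gaussian and two of its derivatives. The scaled variances $\ell\sigma_\zeta^2$ and $\ell^3\langle|\partial_1\zeta|^2\rangle$ tend to positive constants. Thus $U$ is a Gaussian in the first component times a Gaussian convolution of a quadratically bounded function of the other two. This proves (L).

Now suppose that the amplification is followed by further evolution and detection. Let the mean outcome at $x$ be $\ell^{-2}F$, where $F$ is a uniformly bounded, phase-invariant, measurable function of $\psi(\tau)$ within a distance $R_0\ell$ of $x$, with $R_0$ fixed.

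Set $\theta=\tau$. Let $\chi$ be a smooth function equal to one on the ball of radius $R_0$ and supported in the ball $B$ of radius $2R_0$. Take

$$X(x)=\ell^{1/2}\chi(\cdot)\,\Psi(x+\ell\,\cdot)\in H_0^1(B),$$

which has the form of Eq. (4). Equation (S6) gives $S_\zeta\gtrsim(k^2+\ell^{-2})^{-1}$. Hence the shift $q_X$ of $\zeta$ that corresponds to $X$ has Cameron–Martin norm $\|q_X\|\lesssim\|X\|_{H^1}$.

In the Cameron–Martin inner product,

$$U(X)=\left\langle F(\zeta)\,e^{(q_X,\zeta)-\|q_X\|^2/2}\right\rangle .$$

Each derivative of $U$ is an average of the shifted $F$ against a Hermite polynomial of Gaussian variables. It is therefore bounded by a constant times $\sup|F|$, and (L) holds again.

### Evaluation of $f$

Take the seed $Z+\phi$. The field $\Psi+\zeta$ is then $\phi$ plus a centered Gaussian field, whose variance we call $\sigma^2$. Let $q^2$ be the variance of one component of its gradient.

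Two independent circular Gaussians of variance $q^2$ satisfy $\langle|\mathrm{Im}\,z_1^*z_2|\rangle=q^2/2$. The Kac–Rice formula therefore gives

$$n[Z+\phi]=\frac{q^2}{2\pi\sigma^2}\,e^{-|\phi|^2/\sigma^2},\qquad f=\frac{n[Z]}{\sigma^2}.\tag{S8}$$

With relative error $O(\ell)$, we may drop $k_0$ and $\mu_m$ and replace momentum sums by integrals. Since $\Theta/k^2=2\Theta\int_{-\infty}^0e^{2k^2s}ds$, the seed simply extends the integral in Eq. (S6) to $s=-\infty$. The Gaussian momentum integrals give

$$\sigma^2=\frac{2\Theta I_{3/2}}{(8\pi)^{3/2}},\qquad q^2=\frac{\Theta I_{5/2}}{2(8\pi)^{3/2}}.\tag{S9}$$

Inserting these and $\Theta=4\pi/\lambda_T^2$ into Eq. (S8) yields Eq. (7).

To bound $c$, write $I_p=\int_0^\infty\omega(u)u^{-p}du$ with $0\le\omega\le1$, and put $u_0=4/I_{3/2}^2$. The integrand of

$$\int_0^\infty\left[\omega(u)-\mathbf 1_{u>u_0}\right]\left(u^{-1}-u_0^{-1}\right)u^{-3/2}\,du$$

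is nonnegative, and the integral equals $I_{5/2}-I_{3/2}^3/12$. Hence $c\ge1/\sqrt{12}$.

For a linear ramp, $e^{-2G(s)}=e^{-2\Lambda s^2/\tau^2}$. Expanding $(\theta-s)^{-p}$ about $s=0$ gives

$$I_p=\theta^{1-p}\left[\frac1{p-1}+u_1+O(\Lambda^{-1})\right],\qquad u_1=\frac1\theta\int_0^\tau e^{-2G}ds=O(\Lambda^{-1/2}).$$

The term $u_1$ cancels at first order in $I_{5/2}/I_{3/2}^3$, which proves Eq. (8).

### Interacting seeds

*Fixed cutoff.* Replace the cubic term in Eq. (2) by $gP(|P\psi|^2P\psi)$, where $P$ projects onto $|k|\le K$. The low and high modes then evolve independently.

Start both histories at a finite time before $t=0$ and drive them with the same noise. Initially the high modes are in equilibrium at $\mu=-k_0^2$. The low modes may have any independent distribution with finite moments. Let $Z$ be the stationary solution for $g=0$ and $\mu=-k_0^2$, and set $Y=0$.

For the low modes, Itô's formula gives

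$$d\int|P\psi|^2=\left[-2\int\left(|\nabla P\psi|^2-\mu|P\psi|^2+g|P\psi|^4\right)+\text{const}\right]dt+\text{martingale}.$$

Applying it to powers of $\int|P\psi|^2$ and using Gronwall's inequality bounds all moments. There are finitely many low modes, so every norm is controlled.

For $|k|>K$, the difference $v_k=\psi_k-Z_k$ obeys

$$\partial_tv_k=(1+i\kappa)\left[(\mu-k^2)v_k+(\mu+k_0^2)Z_k\right].$$

These $v_k$ are independent Gaussians of variance $O(k^{-6})$. Their sum has all moments in $C^s$ for every $s<3/2$. This proves (S).

In this model the cubic term can also be kept during the second step. Since $\int_0^\tau|\mu|\,dt$ is bounded, the moments of the low modes stay bounded. By Duhamel's formula, the cubic term changes these modes by $O(\ell^2)$ in every moment.

Now apply Eq. (S7) with $\Psi$ taken to be the low modes and $\zeta$ all the high modes. The scaled variances again tend to positive constants, so the resulting function $U$ has a polynomially bounded derivative. The change in $n$ is $O(\ell^{-2}\ell^{1/2}\ell^2)$, which is below the error in Eq. (5).

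*Contact interactions.* We use Theorem 1.1 and Sec. 3 of Hoshino [18], rescaled to our units. For constant $\mu$, $g>0$ and $0<\kappa<2\sqrt2$, the renormalized Eq. (2) on the three-torus has a global solution for every initial condition in $C^{-2/3+\delta}$, with $\delta>0$ small.

The solution has the form $Z+Y+v$. The field $Y\in C^{1/2-\delta}$ is cubic in $Z$, and neither $Z$ nor $Y$ depends on $\mu$. At positive times, $v\in C^{1-\delta}$.

Restarting at each jump covers any ramp made of finitely many constant pieces. This gives (S) without the moment bounds, so Eq. (S5) holds for these seeds.

### Gaussian first step

Set $g=0$ and $L=\infty$, and take $\mu=r_1t$ for $t<0$ and $\mu=r_2t$ for $t>0$. The seed spectrum is $2\Theta\int_0^\infty e^{-2k^2u-r_1u^2}du$. Its density relative to the critical spectrum $\Theta/k^2$ is

$$\frac{2\Theta}{(8\pi)^{3/2}}\int_0^\infty\left(e^{-r_1u^2}-1\right)u^{-3/2}\,du=-\frac{4\,\Gamma(3/4)\,\Theta}{(8\pi)^{3/2}}\,r_1^{1/4}.\tag{S10}$$

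The formula $n=I_{5/2}/8\pi I_{3/2}$ is now exact, with $2G(s)=r_1s^2$ for $s<0$. As $r_2\to\infty$, the first step lowers $I_{3/2}$ by $2\Gamma(3/4)r_1^{1/4}$ to leading order. The relative change in $I_{5/2}$ is of higher order. This reproduces Eq. (5) with the density (S10), and gives Eq. (10).

For $\Lambda\to\infty$ at fixed $r_1/r_2$, the weight $e^{-2G(s)}$ is concentrated at $|s|\ll\theta$. Its mean is $\bar s=(r_2^{-1/2}-r_1^{-1/2})/\sqrt\pi$, and

$$n=\frac{1}{8\pi\theta}\left[1+\frac{\bar s}{\theta}+O(\Lambda^{-1})\right].$$

To leading order, therefore,

$$n(r_1,r_2)-n(r_m,r_2)=\frac{r_m^{-1/2}-r_1^{-1/2}}{8\pi^{3/2}\,\theta^2}.\tag{S11}$$

Since $\theta^2\propto1/r_2$, this is Eq. (1) with $\beta=1=2\alpha$. Its dependence on $r_1$ differs from that of Eq. (10), so the two regimes cannot share one product form.
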